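\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\S{\mathfrak S}
\def\C{\mathcal C}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\title{Variations on Euler Numbers and a Volume Problem of Stanley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count permutations that begin with $1$ and in which every $k+1$ consecutive entries are increasing up to rotation. For $k=2$ these are Chebikin's permutations with no $3$-descents, counted by the Euler numbers. In general one gets the \emph{$k$-Euler numbers}, the normalized volumes of the polytopes $x_i\geq 0$, $x_{i+1}+\cdots+x_{i+k}\leq 1$, for which Stanley asked for a formula. We solve this problem for every $k$. The exponential generating function, refined by descents, is the constant term of an explicit elementary function of $k$ variables, and a parallel formula gives the Ehrhart polynomials. We extend the classical series for Euler numbers in powers of $2/\pi$ to all $k$, and deduce the exact growth rate and leading constant. Finally, we show that for $k\geq 3$ the generating function, unlike $\tan u+\sec u$, is not rational in $u$ and exponentials.
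\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Descents record the relative order of two adjacent entries of a permutation. Chebikin \cite{Chebikin} proposed to study longer windows of consecutive entries in the same spirit, and carried this out for windows of length three. He called such a window a $3$-descent if its pattern is not one of $123$, $231$, $312$. The permutations of $[n+1]$ that begin with $1$ and have no $3$-descents are counted by the Euler number $E_n$ (see also \cite{KitaevMansour,Ramassamy}). They are therefore governed by two classical formulas:
\begin{equation}\label{classical}
\sum_{n\geq 0}E_n\frac{u^n}{n!}=\tan u+\sec u,
\qquad
\frac{E_n}{n!}=2\sum_{j\geq 0}\left(\frac{2(-1)^j}{(2j+1)\pi}\right)^{n+1}.
\end{equation}
In this paper we find the analogs of both formulas for windows of any length.

The three allowed patterns are the rotations of $123$. So let $E^{(k)}_n$ count the permutations of $[n+1]$ that begin with $1$ and in which every window of at most $k+1$ entries is a rotation of an increasing word. Ayyer, Josuat-Verg\`es, and Ramassamy \cite{AJR} proved that $E_n^{(k)}/n!$ is the volume of the polytope
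$$
x_1,\ldots,x_n\geq 0,\qquad x_{i+1}+\cdots+x_{i+k}\leq 1\quad(0\leq i\leq n-k).
$$
For $k=2$ this volume was computed in 1979 \cite{SMN}. The case $k=3$ was raised by Kirillov \cite{OEIS}, and Stanley asked for a formula for general $k$ in \cite{StanleySurvey} and \cite[Exercise 4.56(d)]{StanleyEC1}. The numbers can be computed by multidimensional recurrences \cite{StanleyEC1,AJR}. Gonz\'alez D'Le\'on, Hanusa, Morales, and Yip \cite{GHMY}, who call them \emph{$k$-Euler numbers}, realized them as volumes of flow polytopes, hence as values of Kostant partition functions whose rank grows with $n$, and asked about their generating function. To our knowledge, neither the generating function nor the exact growth rate has been found for any $k\geq 3$.

Our answers involve $k$ variables $w_1,\ldots,w_k$, however large $n$ is. Put
\begin{equation}\label{notation}
p=\sum_j w_j,\quad P=\prod_j w_j,\quad D=\prod_{i\neq j}\Bigl(1-\frac{w_i}{w_j}\Bigr),\quad b(w)=(-w)^{k-1}e^w,
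\end{equation}
and let $E^{(k)}_n(t)$ count our permutations by descents. We show that
$$
\sum_{n\geq 1}E_n^{(k)}(t)\frac{u^n}{n!}
=\frac{u}{k!}\,\CT\Biggl[\frac{e^p-1}{p}\cdot\frac{D}{1-tu^k/P}\cdot\prod_{j=1}^k\frac{1}{1-u\,b(w_j)/P}\Biggr],
$$
where $\CT$ is the constant term in the $w_j$ (Theorem \ref{gf}). The proof also gives the Ehrhart polynomials of Stanley's polytopes, and a finite formula for their volumes in terms of $k\times k$ determinants (Corollary \ref{density}).

In the second formula of (\ref{classical}), the odd multiples of $\pi/2$ are replaced by the sets $W=\{w_1,\ldots,w_k\}$ of $k$ distinct complex numbers such that
\begin{equation}\label{bethe}
w_1^{k-1}e^{w_1}=\cdots=w_k^{k-1}e^{w_k},\qquad w_1+\cdots+w_k=0.
\end{equation}
We prove that there is exactly one such set for each composition with $k-1$ parts (Proposition \ref{classification}), and that for $n\geq k^2$,
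$$
\frac{E_n^{(k)}}{n!}=\sum_W\frac{D}{\sum_i\prod_{j\neq i}\bigl(1+\frac{k-1}{w_j}\bigr)}\left(\frac{b(w_1)}{P}\right)^{n+k-1}
$$
(Theorem \ref{series}). The composition $(1,\ldots,1)$ gives the unique dominant term, so that $E_n^{(k)}/n!\sim C_k\lambda_k^{n+k-1}$ with explicit constants (Theorem \ref{growth}). In Kirillov's case the growth rate is
$$
\lambda_3=\frac{\sin\eta}{2\eta}\,e^{\eta\cot\eta}=0.48075\ldots,\quad\text{where}\quad 2\cos\eta=e^{-3\eta\cot\eta},\quad 0<\eta<\frac\pi2.
$$
For large $k$ the growth rate is $e/k$ with a relative correction of order $k^{-2/3}$ (Proposition \ref{large_k}). The series also shows that nothing as simple as $\tan u+\sec u$ is available for $k\geq 3$, because the poles of the generating function then go to infinity in infinitely many directions (Theorem \ref{poles}).

Our methods have several sources. Elkies \cite{Elkies} derived the series in (\ref{classical}) from a transfer operator. Baryshnikov and Romik \cite{BR} extended this to tableaux in a strip, with determinants as eigenfunctions, and a recent variant of the case $k=2$ appears in \cite{EH}. Ehrenborg, Kitaev, and Perry \cite{EKP} showed that eigenvalues of such operators govern consecutive pattern avoidance in general, so what is new in Theorem \ref{growth} is the value of the constants and not the shape of the formula. The system (\ref{bethe}) is a system of Bethe equations. Our determinants are modeled on those for the totally asymmetric exclusion process \cite{Schutz,GM}. Sums over winding numbers, and their conversion into sums over Bethe roots, come from the study of that process on a ring \cite{Priezzhev,BaikLiu,LiSaenz}. Determinants of growing size have long been used for the reverse inequalities, in the theory of scan statistics \cite{WN}. The proofs below do not rely on results from these papers.

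\section{Variations on permutations with no $3$-descents}\label{definitions}

Throughout the paper $k\geq 2$ and $n\geq 1$. We use the notation (\ref{notation}), and we set
$$
\ell:=k-1,\qquad N:=n+\ell.
$$
For a real vector $x$, let $|x|$ be the sum of its coordinates. Let $\tilde\S_{n+1}$ be the set of permutations of $[n+1]$ beginning with $1$, and let $d(\sigma)$ be the number of descents of $\sigma$.

\begin{definition}
A permutation is \emph{$k$-proper} if each of its factors of length at most $k+1$ is a rotation of an increasing word.
\end{definition}

Let $E_n^{(k)}(t)$ be the sum of $t^{d(\sigma)}$ over all $k$-proper $\sigma\in\tilde\S_{n+1}$, so that $E_n^{(k)}=E_n^{(k)}(1)$. For example, the $3$-proper elements of $\tilde\S_5$ are $12345$ and $13452$, and $E_4^{(3)}(t)=1+t$. Table \ref{values} lists some values.

\begin{table}[h!]
$$
\begin{array}{c|rrrrrrrrrr}
n&1&2&3&4&5&6&7&8&9&10\\ \hline
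k=2&1&1&2&5&16&61&272&1385&7936&50521\\
k=3&1&1&1&2&5&14&47&182&786&3774
\end{array}
$$
\caption{The numbers $E_n^{(k)}$}\label{values}
\end{table}

Let $\C_n$ be the set of $x\in\mathbb R^n_{\geq 0}$ in which every sum of at most $k$ consecutive coordinates is at most $1$. For $n\geq k$ this is Stanley's polytope. The next lemma is proved by the argument of \cite{AJR}, which goes back to \cite{StanleyCube}.

\begin{lemma}\label{transfer}
For every integer $d$, the coefficient of $t^d$ in $E_n^{(k)}(t)/n!$ is the volume of $\{x\in\C_n: d\leq|x|<d+1\}$.
\end{lemma}

\begin{proof}
Let $z_i$ be the fractional part of $x_1+\cdots+x_i$, with $z_0=0$. The map $x\mapsto(z_1,\ldots,z_n)$ is a volume-preserving bijection of $[0,1)^n$. Outside a null set, $z_0z_1\cdots z_n$ has the relative order of some $\sigma\in\tilde\S_{n+1}$, and each $\sigma$ comes from a region of volume $1/n!$. On the circle $\mathbb R/\mathbb Z$, the positively oriented arc from $z_{i-1}$ to $z_i$ has length $x_i$. Hence $z_i\cdots z_j$ is a rotation of an increasing word if and only if $x_{i+1}+\cdots+x_j<1$. A descent occurs exactly when the partial sums pass an integer, so $d(\sigma)=\lfloor|x|\rfloor$.
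\end{proof}

\section{The generating function for the $k$-Euler numbers}\label{generating}

We begin by counting lattice points. Fix an integer $L\geq 1$, and put
$$
b_L(w):=(-w)^\ell(1+w)^L,\qquad Q:=\prod_j(1+w_j).
$$
Let $A_L$ be the set of $y\in\mathbb Z^k$ with $y_1\leq\cdots\leq y_k<y_1+L$. A \emph{step} leads from $y\in A_L$ to $(y_2,\ldots,y_k,y')\in A_L$, where $y_k\leq y'<y_1+L$. For a function $f$ on $A_L$, let $(T_Lf)(y)$ be the sum of the values of $f$ over all points one step from $y$.

For $y,z\in A_L$ and $M\geq 0$, define
$$
K_M(y,z):=\sum_{\substack{m\in\mathbb Z^k\\|m|=M}}\oint\det\Bigl[w_j^{i-1}(1+w_j)^{y_i}\Bigr]_{i,j=1}^k\ \prod_{j=1}^k\frac{b_L(w_j)^{m_j}}{w_j^{M+j-1}(1+w_j)^{z_j+1}}\,\frac{dw_j}{2\pi\ii},
$$
where each variable runs over the circle of radius $2$ about $0$. Let $g(a,r)$ be the integral of $w^{-a}(1+w)^r\,dw/2\pi\ii$ over this circle. Then $g(0,-1)=1$, and
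\begin{equation}\label{vanishing}
g(a,r)=0\ \text{ if }r<a-1,\qquad g(a,r)=0\ \text{ if }a\leq 0\leq r.
\end{equation}
Expanding the determinant, we get
\begin{equation}\label{expanded}
K_M(y,z)=(-1)^{\ell M}\sum_{|m|=M}\ \sum_{\tau\in\S_k}\sgn(\tau)\prod_{j=1}^k g(a_j,r_j),
\end{equation}
where
$$
a_j=M+j-\tau(j)-\ell m_j,\qquad r_j=y_{\tau(j)}+Lm_j-z_j-1.
$$
By (\ref{vanishing}), each $m_j$ is bounded below in the nonzero terms, so the sum is finite.

\begin{lemma}\label{walks}
The number of walks with $M$ steps from $y$ to $z$ is $K_M(y,z)$.
\end{lemma}

\begin{proof}
We first show that $T_LK_M=K_{M+1}$, where $T_L$ acts on $y$. Let $F(y)$ be the determinant in the definition of $K_M$. We describe each row by a function of $w$. By linearity in the last row, $T_LF$ is the determinant with rows $w^{i-1}(1+w)^{y_{i+1}}$ for $1\leq i\leq\ell$, followed by
$$
w^{\ell-1}(1+w)^{y_1+L}-w^{\ell-1}(1+w)^{y_k}.
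$$
The subtracted term is row $\ell$, so it can be dropped. Multiply column $j$ by $w_j$ and move the last row to the top. We find that $P\cdot T_LF$ is obtained from $F$ by multiplying the $j$-th entry of the first row by $b_L(w_j)$, for each $j$. Now expand along the first row. In the $j$-th term the extra factor raises $m_j$ by one, and this is a bijection from $\{|m|=M\}$ to $\{|m|=M+1\}$. Hence $T_LK_M=K_{M+1}$.

It remains to show that $K_0$ is the identity matrix. Extend $y$ and $z$ to sequences indexed by $\mathbb Z$ by $y_{i+k}=y_i+L$ and $z_{i+k}=z_i+L$. Define $\delta_i=i$ for $1\leq i\leq k$ and $\delta_{i+k}=\delta_i+\ell$. The sequences $y,z,\delta$ are weakly increasing, and $Y=y+\delta$ and $Z=z+\delta$ are strictly increasing.

Consider a nonzero term of (\ref{expanded}) with $M=0$. Define a bijection $I$ of $\mathbb Z$ by $I(j)=\tau(j)+km_j$ for $1\leq j\leq k$ and $I(j+k)=I(j)+k$. Then $a_j=\delta_j-\delta_{I(j)}$ and $r_j=y_{I(j)}-z_j-1$. By (\ref{vanishing}) and periodicity,
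\begin{equation}\label{two_conditions}
Y_{I(j)}\geq Z_j\ \text{ for all }j,\qquad y_{I(j)}\leq z_j\ \text{ whenever }I(j)\geq j.
\end{equation}
Since $I$ is a bijection, the difference
$$
\#\{j: j\leq q<I(j)\}-\#\{j: I(j)\leq q<j\}
$$
does not depend on $q$. Its sum over $1\leq q\leq k$ is $\sum_{j=1}^k(I(j)-j)=0$, so it is zero.

Suppose that $I$ is not the identity. Then $I(q)>q$ for some $q$, and hence $I(j)\leq q<j$ for some $j$. Now (\ref{two_conditions}) gives both $y_q\leq y_{I(q)}\leq z_q$ and $Y_q\geq Y_{I(j)}\geq Z_j>Z_q$, a contradiction. Thus $K_0(y,z)=\prod_j g(0,y_j-z_j-1)$, which is $1$ if $y=z$ and $0$ otherwise.
\end{proof}

For a formal power series in $w_1,\ldots,w_k$ divided by a monomial, let $\CT$ denote the constant term. We apply $\CT$ to power series in $u$ coefficient by coefficient.

\begin{proposition}\label{lattice}
For every integer $s$, the number of lattice points $x\in(L-1)\C_n$ with $|x|=s$ is
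$$
\frac1{k!}\sum_{\substack{|m|=N\\ m_1,\ldots,m_k>s/L}}\CT\Bigl[D\,P^{1-N}Q^{-s-1}\prod_j b_L(w_j)^{m_j}\Bigr].
$$
\end{proposition}

\begin{proof}
A walk with $N$ steps from $(0,\ldots,0)$ to $(s,\ldots,s)$ appends entries $s_1\leq\cdots\leq s_N$ with $s_n=\cdots=s_N=s$. The conditions on the steps say precisely that $s_1,\ldots,s_n$ are the partial sums of a lattice point of $(L-1)\C_n$. So the required number is (\ref{expanded}) with $M=N$ and $r_j=Lm_j-s-1$.

Consider a nonzero term. Let $\mu$ be the minimum of the $m_i$, and let $j$ be the largest index with $m_j=\mu$. If $\mu\leq 0$, then $a_j\geq N-\ell=n\geq 1$. If $\mu\geq 1$, then $N\geq k\mu+k-j$ gives $a_j\geq\mu+k-\tau(j)\geq 1$. In both cases $r_j\geq 0$ by (\ref{vanishing}), that is, $\mu>s/L$.

We may therefore restrict the sum to vectors $m$ with all $m_i>s/L$. For these the integrand is a Laurent polynomial, and we obtain
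$$
\sum_m\CT\Bigl[\det[w_j^{i-1}]\prod_j w_j^{1-j}\cdot P^{1-N}Q^{-s-1}\prod_j b_L(w_j)^{m_j}\Bigr].
$$
After summing over $m$, the part following the dot is symmetric in the $w_j$. Averaging over permutations of the variables replaces the part before the dot by $\det[w_j^{i-1}]\det[w_j^{1-i}]/k!=D/k!$.
\end{proof}

Next we pass to volumes. For real $s$, define the finite sum
\begin{equation}\label{rho}
\rho(s):=\frac1{k!}\sum_{\substack{|m|=N\\ m_1,\ldots,m_k>s}}\CT\Bigl[D\,P^{1-N}e^{-sp}\prod_j b(w_j)^{m_j}\Bigr].
\end{equation}
Note that $\rho(s)=0$ for $s\geq N/k$.

\begin{corollary}\label{density}
For every integer $d$, negative or not, the coefficient of $t^d$ in $E_n^{(k)}(t)/n!$ is $\int_d^{d+1}\rho(s)\,ds$. In particular,
$$
\vol\C_n=(-1)^{\ell N}\sum_m\int_0^{\min_j m_j}\det\left[\frac{(m_j-s)^{N-\ell m_j+j-i-1}}{(N-\ell m_j+j-i-1)!}\right]_{i,j=1}^k ds,
$$
where $m$ runs over the compositions of $N$ with $k$ parts, and entries with a negative exponent are $0$.
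\end{corollary}

\begin{proof}
Replacing each $w_j$ by $w_j/L$ does not change constant terms. It turns the bracket in Proposition \ref{lattice} into
$$
L^{n-1}D\,P^{1-N}\prod_j(-w_j)^{\ell m_j}(1+w_j/L)^{Lm_j-s-1}.
$$
For $d\leq s/L<d+1$, the condition on $m$ is that all $m_j>d$. Uniformly in this range, each coefficient of $(1+w/L)^{Lm_j-s-1}-e^{(m_j-s/L)w}$ tends to $0$ as $L\to\infty$. Sum over these $s$, divide by $L^n$, and let $L\to\infty$. The lattice point count tends to the volume in Lemma \ref{transfer}, and the Riemann sums tend to $\int_d^{d+1}\rho$.

For the second statement, undo the symmetrization by replacing $D/k!$ with $\det[w_j^{i-j}]$ in (\ref{rho}). Then take constant terms column by column, and sum over $d\geq 0$.
\end{proof}

We can now generalize the first formula of (\ref{classical}).

\begin{theorem}\label{gf}
We have
$$
\sum_{n\geq 1}E_n^{(k)}(t)\frac{u^n}{n!}
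=\frac{u}{k!}\,\CT\Biggl[\frac{e^p-1}{p}\cdot\frac{D}{1-tu^k/P}\cdot\prod_{j=1}^k\frac{1}{1-u\,b(w_j)/P}\Biggr].
$$
For every $L\geq 1$ we also have
$$
\sum_{n\geq 1}u^n\sum_{x}t^{\lfloor|x|/L\rfloor}
=\frac{u}{k!}\,\CT\Biggl[\frac{Q^L-1}{Q-1}\cdot\frac{D}{1-tu^k/P}\cdot\prod_{j=1}^k\frac{1}{1-u\,b_L(w_j)/P}\Biggr],
$$
where $x$ runs over the lattice points of $(L-1)\C_n$.
\end{theorem}

\begin{proof}
Since $k\ell$ is even,
\begin{equation}\label{product_b}
b(w_1)\cdots b(w_k)=P^\ell e^p.
\end{equation}
Fix $d\geq 0$ and put $M=N-k(d+1)=n-1-kd$. Let $h_M$ be the complete homogeneous symmetric polynomial of degree $M$ in $b(w_1),\ldots,b(w_k)$, with $h_M=0$ for $M<0$. The sum of $\prod_j b(w_j)^{m_j}$ over the vectors with $|m|=N$ and all $m_j>d$ is $(P^\ell e^p)^{d+1}h_M$. Also,
$$
\int_d^{d+1}e^{-sp}\,ds=e^{-(d+1)p}\cdot\frac{e^p-1}{p}.
$$
By Corollary \ref{density}, the coefficient of $t^d$ in $E_n^{(k)}(t)/n!$ is therefore
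\begin{equation}\label{coefficient}
\frac1{k!}\CT\Bigl[D\,P^{-M-d}\,\frac{e^p-1}{p}\,h_M\Bigr].
\end{equation}
Multiplying by $t^du^{1+kd+M}$ and summing over $d,M\geq 0$ gives the first identity. The second follows in the same way from Proposition \ref{lattice}, using $\prod_j b_L(w_j)=P^\ell Q^L$ and
\[
\sum_{s=Ld}^{Ld+L-1}Q^{-s-1}=Q^{-L(d+1)}\cdot\frac{Q^L-1}{Q-1}.\qedhere
\]
\end{proof}

At $t=1$, the coefficient of $u^n$ in the second identity is the Ehrhart polynomial of $\C_n$ evaluated at $L-1$.

The expression (\ref{coefficient}) is the coefficient of the Schur polynomial of rectangular shape $(M+d)^k$ in $h_M(e^p-1)/p$. For example, take $k=3$, $n=5$, and $d=1$, so that $M=1$. The character of $\S_6$ indexed by $(2,2,2)$ takes the values $\chi_r=-1,-1,1,0,0$ on an $r$-cycle for $r=2,\ldots,6$. The number of $3$-proper permutations in $\tilde\S_6$ with one descent is thus
$$
5!\sum_{r=2}^6\frac{\chi_r}{(r-2)!\,(7-r)!}=-1-5+10=4.
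$$
Together with the identity permutation they account for $E_5^{(3)}=5$.

\section{Root sets and compositions}\label{roots}

Call a set of $k$ distinct complex numbers satisfying (\ref{bethe}) a \emph{root set}. In this section we find all root sets. The substitution $w=\ell v$ gives $b(w)=(-\ell ve^v)^\ell$, so we need the inverse of $v+\log v$, where $\log$ is the principal branch. This inverse is the Wright function $\omega$ of \cite{CJ}, a relative of the Lambert function. We include proofs of the properties that we use.

Let $H=\{\zeta:\re\zeta>-1\}$ and $\Omega=\{v:|ve^v|>1/e\}$. The set $\Omega$ does not meet $(-\infty,0]$ and is bounded away from $0$.

\begin{lemma}\label{omega}
The map $v\mapsto v+\log v$ is a biholomorphism from $\Omega$ to $H$. Its inverse $\omega$ has the following properties.

\vskip4pt\noindent
(a) $\omega'=\omega/(1+\omega)$ and $\omega(\bar\zeta)=\overline{\omega(\zeta)}$.

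\vskip4pt\noindent
(b) $\omega(\zeta)=\zeta+O(\log|\zeta|)$ as $\zeta\to\infty$ in $H$.

\vskip4pt\noindent
(c) For fixed $x>-1$, the number $\re\omega(x+\ii\theta)$ is a strictly decreasing function of $|\theta|$.
\end{lemma}

\begin{proof}
Write $\zeta=v+\log v$. The derivative $1+1/v$ does not vanish on $\Omega$. If $v\to\infty$, then $\zeta\to\infty$, and if $v$ tends to the boundary of $\Omega$, then $\re\zeta\to-1$. So the map is a proper local homeomorphism, hence a covering of $H$. The number $\im\zeta=\im v+\arg v$ has the sign of $\im v$. Thus a real $\zeta$ has exactly one preimage, and the covering has one sheet.

Part (a) is immediate. If $\zeta\to\infty$, then $v\to\infty$ and $\zeta/v\to 1$, which gives (b). For (c), the derivative of $\re\omega(x+\ii\theta)$ with respect to $\theta$ is $-\im v/|1+v|^2$.
\end{proof}

The classification rests on the following estimate.

\begin{lemma}\label{barrier}
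There exists $x_0>-1$ such that, whenever $|c|\leq e^{\ell x_0}$, any $k$ distinct solutions $v_1,\ldots,v_k$ of $(ve^v)^\ell=c$ satisfy $\re(v_1+\cdots+v_k)\leq-1/5$.
\end{lemma}

\begin{proof}
Let $\Sigma(c)$ be the sum of $\max(1+\re v,0)$ over all solutions, counted with multiplicity. Then $\re(v_1+\cdots+v_k)\leq\Sigma(c)-k$. A solution with $\re v\geq-1$ has $|v|\leq e|c|^{1/\ell}$. So $\Sigma$ is finite, and it is continuous by Hurwitz's theorem.

Let $0<|c|<e^{-\ell}$. The solutions contributing to $\Sigma(c)$ are exactly those in the open unit disc. For each of the $\ell$ numbers $\xi$ with $\xi^\ell=c$, the equation $ve^v=\xi$ has exactly one solution in this disc, by Rouch\'e's theorem. By Lagrange inversion it is
$$
v(\xi)=\sum_{r\geq 1}(-r)^{r-1}\frac{\xi^r}{r!}.
$$
Hence $\Sigma(c)=\ell+\re\sum_\xi v(\xi)$. Only the terms with $\ell\mid r$ survive the sum over $\xi$. For $\ell\geq 2$, the inequality $r!\geq\sqrt{2\pi r}\,(r/e)^r$ gives
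$$
\Bigl|\sum_\xi v(\xi)\Bigr|\leq\frac{1}{\sqrt{2\pi\ell}}\sum_{j\geq 1}j^{-3/2}<\frac{2.62}{\sqrt{4\pi}}<\frac34.
$$
For $\ell=1$ we have $\re v(\xi)\leq 1/e$, since $\re v\geq 0$ implies $|v|\leq|\xi|$. In all cases $\Sigma(c)\leq k-1/4$. By continuity, $\Sigma\leq k-1/5$ on a closed disc of radius slightly larger than $e^{-\ell}$.
\end{proof}

Fix such an $x_0$. Let $\gamma=(\gamma_1,\ldots,\gamma_\ell)$ be a composition with $\ell$ parts and arbitrary sum. For $1\leq j\leq k$ put $\nu_j=\gamma_1+\cdots+\gamma_{j-1}$, and for $\zeta\in H$ define
$$
v_j(\zeta):=\omega\bigl(\zeta+2\pi\ii\,\nu_j/\ell\bigr),\qquad f_\gamma(\zeta):=v_1(\zeta)+\cdots+v_k(\zeta).
$$

\begin{proposition}\label{classification}
The function $f_\gamma$ has exactly one zero $\zeta_\gamma$ in $H$. This zero is simple, and $\re\zeta_\gamma>x_0$. The map
$$
\gamma\mapsto W_\gamma:=\{\ell v_1(\zeta_\gamma),\ldots,\ell v_k(\zeta_\gamma)\}
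$$
is a bijection from compositions with $\ell$ parts to root sets.
\end{proposition}

\begin{proof}
The $v_j(\zeta)$ are distinct solutions of $(ve^v)^\ell=e^{\ell\zeta}$. By Lemma \ref{barrier},
\begin{equation}\label{negative}
\re f_\gamma(\zeta)\leq-1/5\qquad\text{for }-1<\re\zeta\leq x_0.
\end{equation}
Compare $f_\gamma$ with $k(\zeta-x_0-1)$ on the boundary of a large half-disc whose straight side lies on $\re\zeta=x_0$ and which extends to the right. On the straight side both functions have negative real part. On the arc both equal $k\zeta(1+o(1))$, by Lemma \ref{omega}(b). So no convex combination of the two vanishes on the boundary. By the argument principle, $f_\gamma$ has exactly one zero inside, counted with multiplicity.

Clearly $W_\gamma$ is a root set. Conversely, let $\{\ell v_1,\ldots,\ell v_k\}$ be a root set. Lemma \ref{barrier} shows that all $v_j$ lie in $\Omega$. The numbers $v_j+\log v_j$ are then distinct and differ by integer multiples of $2\pi\ii/\ell$. Ordering them by imaginary part determines a unique $\gamma$, and the first of them is a zero of $f_\gamma$.
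\end{proof}

For a root set $W_\gamma=\{w_1,\ldots,w_k\}$, define
$$
\lambda_\gamma:=\frac{b(w_1)}{P},\qquad C_\gamma:=\frac{D}{\sum_i\prod_{j\neq i}(1+\ell/w_j)}.
$$
By Lemma \ref{omega}(a), the denominator of $C_\gamma$ equals $f_\gamma'(\zeta_\gamma)\prod_j(1+\ell/w_j)$. Thus $C_\gamma$ is finite and nonzero. Equation (\ref{product_b}) with $p=0$ gives
\begin{equation}\label{modulus}
\lambda_\gamma^k=\frac1P,\qquad|\lambda_\gamma|=\frac{e^{-\re\zeta_\gamma}}{\ell}.
\end{equation}

\begin{lemma}\label{discrete}
For each $\varepsilon>0$, only finitely many $\gamma$ satisfy $|\lambda_\gamma|\geq\varepsilon$.
\end{lemma}

\begin{proof}
Write $v_j=v_j(\zeta_\gamma)$. By (\ref{modulus}), the hypothesis bounds $|v_j|e^{\re v_j}$ from above. So the real parts of the $v_j$ are bounded above. They sum to zero, so they are also bounded below, and then the $|v_j|$ are bounded. This bounds the imaginary parts of $v_j+\log v_j$, and hence the parts of $\gamma$.
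\end{proof}

\section{A series for the $k$-Euler numbers}\label{spectral}

We now generalize the second formula of (\ref{classical}).

\begin{theorem}\label{series}
For $n\geq k^2$ we have
$$
\frac{E_n^{(k)}}{n!}=\sum_\gamma C_\gamma\,\lambda_\gamma^{\,n+k-1},
$$
where $\gamma$ runs over all compositions with $k-1$ parts. The series converges absolutely.
\end{theorem}

\begin{proof}
Put $S=N/k$, so that $S>k$, and put $B=(\ell e^{x_0})^\ell$. Let $\Gamma$ be the curve $|b(w)|=B$, parametrized by $w=\ell\omega(x_0+\ii\theta)$ with $\theta$ increasing. The region $|b|<B$, which contains $0$, lies to its left. On $\Gamma$, the modulus $|w|$ is comparable to $1+|\theta|$, and $(1+\ell/w)^{-1}$ is bounded.

We start with an identity in one variable. Let $\phi(w)=w^{-a}e^{-sw}$, where $a\geq N-\ell$ is an integer and $s\leq S$ is real. For $m\in\mathbb Z$,
$$
|\phi(w)b(w)^m|=|w|^{\ell s-a}\,|b(w)|^{m-s},\qquad \ell s-a\leq\ell-S<-1.
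$$
We can therefore close $\Gamma$ by large circular arcs, to the left if $m>s$ and to the right if $m\leq s$. This gives
\begin{equation}\label{closing}
\frac1{2\pi\ii}\int_\Gamma\phi\,b^m\,dw=
\begin{cases}\Res_{w=0}\phi\,b^m&\text{if }m>s,\\ 0&\text{if }m\leq s.\end{cases}
\end{equation}
The residue vanishes when $\ell m\geq a$. We claim that for $|c|=B$,
\begin{equation}\label{one_variable}
\sum_{w:\ b(w)=c}\frac{\phi(w)}{1+\ell/w}=\sum_{m>s}c^{-m}\Res_{w=0}\phi\,b^m.
\end{equation}
Indeed, the left side converges absolutely and uniformly on the circle $|c|=B$, and the right side is a Laurent polynomial. The map $b$ is a covering of this circle by $\Gamma$, with $dc/c=(1+\ell/w)\,dw$. So the integral of the left side against $c^{m-1}dc/2\pi\ii$ is (\ref{closing}). The two sides are continuous and have the same Fourier coefficients, which proves the claim.

The function $DP^{-N}$ is a linear combination of monomials $\prod_j w_j^{-a_j}$ with all $a_j\geq N-\ell$. Apply (\ref{one_variable}) in each variable and extract the coefficient of $c^{-N}$. Comparing with (\ref{rho}), we get, for $s\leq S$,
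$$
\rho(s)=\frac1{k!}\oint_{|c|=B}\ \sum_{b(w_1)=\cdots=b(w_k)=c}G\,e^{-sp}\,\frac{dc}{2\pi\ii\,c},
\qquad G:=\frac{D\cdot(c/P)^N}{\prod_j(1+\ell/w_j)}.
$$
The summand is symmetric and vanishes when two of the $w_j$ coincide. So we may drop the factor $1/k!$ and sum over $k$-element sets.

Write $c=(-\ell)^\ell e^{\ell\zeta}$, where $\zeta$ runs over a segment of length $2\pi/\ell$ on the line $\re\zeta=x_0$. The solutions of $b(w)=c$ are the numbers $\ell\omega(\zeta+2\pi\ii\nu/\ell)$ with $\nu\in\mathbb Z$. Every $k$-element subset of $\mathbb Z$ is a translate of $\{\nu_1,\ldots,\nu_k\}$ for a unique $\gamma$, and summing over the translates extends the segment to the whole line. Thus
\begin{equation}\label{unfolded}
\rho(s)=\sum_\gamma\frac{\ell}{2\pi\ii}\int_{x_0-\ii\infty}^{x_0+\ii\infty}G\,e^{-sp}\,d\zeta,
\end{equation}
where now $w_j=\ell v_j(\zeta)$ and $p=\ell f_\gamma(\zeta)$. The sum of the integrals of the absolute values is finite, because (\ref{one_variable}) converges absolutely and uniformly.

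By Corollary \ref{density}, $E_n^{(k)}/n!=\int_{-\infty}^S\rho(s)\,ds$. By (\ref{negative}), on the line of integration we have $|e^{-sp}|\leq|e^{-Sp}|\,e^{-(S-s)/5}$. Hence we can integrate (\ref{unfolded}) term by term, and we obtain the absolutely convergent series
$$
\frac{E_n^{(k)}}{n!}=-\sum_\gamma\frac1{2\pi\ii}\int_{x_0-\ii\infty}^{x_0+\ii\infty}\frac{G\,e^{-Sp}}{f_\gamma(\zeta)}\,d\zeta.
$$

Finally, fix $\gamma$. The numerator $Ge^{-Sp}$ is holomorphic in $H$. By (\ref{product_b}) we have $c^k=P^\ell e^p$, and therefore
$$
\bigl|(c/P)^Ne^{-Sp}\bigr|=|P|^{-S}.
$$
As $\zeta\to\infty$ in $H$, every $w_j$ is asymptotic to $\ell\zeta$, so the integrand is $O(|\zeta|^{-N-1})$. We close the contour to the right, which orients it clockwise. By Proposition \ref{classification} the only pole is the simple pole at $\zeta_\gamma$, where $p=0$. The term indexed by $\gamma$ is thus $G(\zeta_\gamma)/f_\gamma'(\zeta_\gamma)=C_\gamma\lambda_\gamma^N$.
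\end{proof}

For $k=2$ the system (\ref{bethe}) reduces to $e^{2w_1}=-1$, so the root sets are $\{\pm(2j+1)\pi\ii/2\}$ for $j\geq 0$. They give $C_\gamma=2$ and $\lambda_\gamma=2(-1)^j/((2j+1)\pi)$, in agreement with (\ref{classical}).

\section{The growth of the $k$-Euler numbers}\label{asymptotics}

Our next goal is to identify the largest term of the series. Put $\psi_j=(2j-k-1)\pi/\ell$ for $1\leq j\leq k$. These are $k$ equally spaced points from $-\pi$ to $\pi$. For real $x>-1$, let
$$
\Theta(x):=\sum_{j=1}^k\omega(x+\ii\psi_j)=f_{(1,\ldots,1)}(x-\pi\ii).
$$
This function is real, is negative at $x_0$, and tends to $+\infty$. By Proposition \ref{classification} it has a unique zero, which we denote by $x_*$. Write $\lambda_k$ and $C_k$ for $\lambda_\gamma$ and $C_\gamma$ with $\gamma=(1,\ldots,1)$. The corresponding root set consists of the numbers $\ell\omega(x_*+\ii\psi_j)$.

\begin{theorem}\label{growth}
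We have $\lambda_k=e^{-x_*}/(k-1)$ and $C_k>0$, and there exists $\kappa=\kappa(k)<1$ such that, as $n\to\infty$,
$$
\frac{E_n^{(k)}}{n!}=C_k\,\lambda_k^{\,n+k-1}\bigl(1+O(\kappa^n)\bigr).
$$
\end{theorem}

We use Jentzsch's theorem \cite[Theorem V.6.6]{Schaefer} in the following form. Suppose that an integral operator on $L^2$ of a finite measure space has a bounded kernel that is positive almost everywhere. Then its spectral radius is a positive eigenvalue with a one-dimensional eigenspace, and all other eigenvalues have smaller modulus.

\begin{proof}
Let $\Lambda$ be the maximum of the $|\lambda_\gamma|$, which exists by Lemma \ref{discrete}. We first show that it is attained only once. On the simplex $\C_\ell$, define
$$
(Tf)(x_1,\ldots,x_\ell)=\int_0^{1-|x|}f(x_2,\ldots,x_\ell,x')\,dx'.
$$
The kernel of $T^\ell$ is the indicator function of $\C_{2\ell}\subseteq\C_\ell\times\C_\ell$. So $T^{2\ell}$ has a bounded kernel. This kernel is positive at every pair of interior points, since all intermediate points close to $0$ are admissible.

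Let $r$ be the spectral radius of $T^{2\ell}$. An eigenfunction for $r$ is bounded, because the kernel is. By Theorem \ref{series},
$$
0\leq T^n1\leq(T^n1)(0)=\vol\C_n=O(\Lambda^n).
$$
It follows that $r\leq\Lambda^{2\ell}$.

For a root set $W_\gamma$, put
$$
F_\gamma(x)=\det\bigl[w_j^{i-1}e^{w_jy_i}\bigr]_{i,j=1}^k,\qquad\text{where }y_{i+1}-y_i=x_i.
$$
This does not depend on the choice of $y_1$, since $p=0$. As in the proof of Lemma \ref{walks}, $TF_\gamma$ is the determinant with rows $w^{i-1}e^{wy_{i+1}}$ for $1\leq i\leq\ell$, followed by $w^{\ell-1}(e^{w(y_1+1)}-e^{wy_k})$. Since all $b(w_j)$ are equal, the same row and column operations give $TF_\gamma=\lambda_\gamma F_\gamma$. By linear independence of exponentials, the $F_\gamma$ are nonzero and no two are proportional. If $|\lambda_\gamma|=\Lambda$, then Jentzsch's theorem forces $\lambda_\gamma^{2\ell}=r$, and $F_\gamma$ spans the eigenspace. So there is only one such $\gamma$.

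The complex conjugate of this root set is a root set with the same value of $|\lambda|$, so the two coincide. Its elements are therefore $\ell\omega(x+\ii\theta_j)$ for some $x>x_0$, where $\theta_{k+1-j}=-\theta_j$ and $\theta_{j+1}-\theta_j=2\pi\gamma_j/\ell$. Hence $|\theta_j|\geq|\psi_j|$ for all $j$. Suppose that $\gamma\neq(1,\ldots,1)$. Then the inequality is strict for $j=1$, and Lemma \ref{omega}(c) gives $\Theta(x)>0$. So $x_*<x$, and (\ref{modulus}) gives $|\lambda_k|>\Lambda$, a contradiction.

The asymptotic formula now follows from Theorem \ref{series}, Lemma \ref{discrete}, and $C_k\neq 0$. Since $E_n^{(k)}>0$ for all $n$, both $\lambda_k$ and $C_k$ are positive, and (\ref{modulus}) gives the value of $\lambda_k$.
\end{proof}

The two extreme roots have a convenient parametrization. For $0<\eta<\pi$, the number $-\eta\cot\eta+\ii\eta$ has modulus $\eta/\sin\eta$ and argument $\pi-\eta$. Thus
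\begin{equation}\label{eta}
\omega\bigl(X(\eta)\pm\pi\ii\bigr)=-\eta\cot\eta\pm\ii\eta,\qquad X(\eta):=\log\frac{\eta}{\sin\eta}-\eta\cot\eta.
\end{equation}
The function $X$ increases from $-1$ to $\infty$.

For example, let $k=3$ and $x_*=X(\eta)$. The middle root must be $\omega(x_*)=2\eta\cot\eta$, so $\eta<\pi/2$. Equating the values of $|ve^v|$ gives $2\cos\eta=e^{-3\eta\cot\eta}$, as stated in the introduction. Numerically,
$$
\eta=1.36022\ldots,\qquad\lambda_3=0.480752\ldots,\qquad C_3=6.8278\ldots.
$$
The leading term for $n=24$ is $24!\,C_3\lambda_3^{26}\approx 2.27483\cdot 10^{16}$, and the exact value listed in \cite{OEIS} is $E_{24}^{(3)}=22748265125187632$.

\begin{proposition}\label{large_k}
As $k\to\infty$,
$$
\lambda_k=\frac{e}{k-1}\,\exp\left(-\frac12\Bigl(\frac{3\pi}{k}\Bigr)^{2/3}+O\bigl(k^{-4/3}\bigr)\right).
$$
\end{proposition}

\begin{proof}
All implied constants in this proof are absolute. Let $\eta$ be small, let $x=X(\eta)=-1+\eta^2/2+O(\eta^4)$, and put $V(\psi)=\omega(x+\ii\psi)$. The trapezoidal rule gives
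$$
\Theta(x)=\frac{\ell}{2\pi}\int_{-\pi}^\pi V\,d\psi+\re V(\pi)+O\Bigl(\frac1\ell\int_{-\pi}^\pi|V''|\,d\psi\Bigr).
$$
Since $\omega+\omega^2/2$ is an antiderivative of $\omega$, equation (\ref{eta}) shows that the first integral is $2\eta(1-\eta\cot\eta)$.

To estimate the second integral, note that $V$ is bounded and $|V''|=|V|/|1+V|^3$. For $v$ near $-1$ in the upper half-plane, $v+\log v=-1+\pi\ii+O(|1+v|^2)$. Hence $\eta^2+\pi-|\psi|=O(|1+V(\psi)|^2)$ on $[-\pi,\pi]$, and the second integral is $O(1/\eta)$. Therefore
$$
\Theta\bigl(X(\eta)\bigr)=\frac{\ell\eta^3}{3\pi}-1+O\Bigl(\ell\eta^5+\eta^2+\frac1{\ell\eta}\Bigr).
$$
For a sufficiently large constant $A$ and all large $\ell$, this changes sign between the two values of $\eta$ given by $\ell\eta^3/3\pi=1\pm A\ell^{-2/3}$. So $x_*=-1+\frac12(3\pi/\ell)^{2/3}+O(\ell^{-4/3})$, and the proposition follows from Theorem \ref{growth}.
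\end{proof}

\section{The poles of the generating function}\label{nature}

Let $\mathcal E_k(u)=1+\sum_{n\geq 1}E_n^{(k)}u^n/n!$. The function $\mathcal E_2(u)=\tan u+\sec u$ is rational in $e^{\ii u}$. One might hope that the constant term in Theorem \ref{gf} always evaluates to an expression of this kind. We conclude by showing that it does not.

\begin{theorem}\label{poles}
(a) The function $\mathcal E_k$ is meromorphic in $\mathbb C$. Its poles are simple and lie among the points $1/\lambda_\gamma$, and all but finitely many of these points are poles.

\vskip4pt\noindent
(b) For $k\geq 3$, there are no polynomials $q_1,\ldots,q_r\in\mathbb C[u]$ such that $\mathcal E_k$ is a rational function of $u,e^{q_1(u)},\ldots,e^{q_r(u)}$.
\end{theorem}

\begin{proof}
(a) By Theorem \ref{series}, $\mathcal E_k(u)$ is a polynomial plus
$$
u^{k^2}\sum_\gamma\frac{C_\gamma\lambda_\gamma^{k^2+\ell}}{1-\lambda_\gamma u}.
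$$
The numerators are absolutely summable, so this is meromorphic by Lemma \ref{discrete}. It remains to rule out cancellation among terms with the same $\lambda_\gamma$. By (\ref{modulus}),
$$
D=P^{-\ell}\prod_{i<j}\bigl(-(w_j-w_i)^2\bigr)=\lambda_\gamma^{k\ell}\prod_{i<j}\bigl(-(w_j-w_i)^2\bigr).
$$
As $x\to\infty$, we have $\omega\to\infty$ and $\omega'\to 1$ uniformly on the line $\re\zeta=x$. So as $\lambda_\gamma\to 0$, we get $w_j-w_i=2\pi\ii(\nu_j-\nu_i)(1+o(1))$ and
$$
C_\gamma=\frac{1+o(1)}{k}\,\lambda_\gamma^{k\ell}\prod_{i<j}4\pi^2(\nu_j-\nu_i)^2.
$$
Thus $C_\gamma\lambda_\gamma^{-k\ell}$ has positive real part whenever $|\lambda_\gamma|$ is small enough, and such terms cannot cancel.

\vskip4pt
(b) Call $\alpha$ a \emph{limit direction} of a subset of $\mathbb C$ if the subset contains a sequence $u_i\to\infty$ with $u_i/|u_i|\to\alpha$. We claim that the poles of $\mathcal E_k$ have infinitely many limit directions.

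Since $k\geq 3$, we can fix distinct nonzero integers $a_2,\ldots,a_k$ with sum zero. Let $\beta>0$. For a large integer $M$, take the composition $\gamma$ whose set $\{\nu_1,\ldots,\nu_k\}$ is a translate of
$$
\{\lfloor\beta\log M\rfloor,\ a_2M,\ \ldots,\ a_kM\}.
$$
Number the elements of $W_\gamma$ in the order just displayed, and write them as $\ell v_j$, where $v_j=\omega(x+\ii\theta_j)$. As $M\to\infty$, Lemma \ref{discrete} gives $x\to\infty$, and so $v_j\sim x+\ii\theta_j$. Since the $v_j$ sum to zero,
$$
\sum_j(x+\ii\theta_j)=\sum_j\log v_j.
$$
The imaginary part of this equation gives $\sum_j\theta_j=O(1)$. The differences of the $\theta_j$ are prescribed, so
$$
\theta_1\sim\frac{2\pi\beta}{k}\log M,\qquad\theta_j\sim\frac{2\pi a_j}{\ell}\,M\quad(j\geq 2).
$$
The real part gives $kx=\sum_j\log|x+\ii\theta_j|+o(1)$. This implies first that $x=O(\log M)$, and then that $x\sim(\ell/k)\log M$. Hence
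$$
\arg v_1\to\arctan(2\pi\beta/\ell),\qquad\arg v_j\to\frac\pi2\sgn(a_j)\quad(j\geq 2).
$$
So $P/|P|$ converges, and different $\beta$ give different limits. For large $M$, part (a) and (\ref{modulus}) show that $P$ is the $k$-th power of a pole. This proves the claim.

Now suppose that $\mathcal E_k$ has the form described in (b). Then its poles are zeros of a nonempty finite sum $\sum_jR_j(u)e^{U_j(u)}$, where the $R_j$ are nonzero polynomials and the $U_j$ are distinct polynomials with no constant term. On all but finitely many rays from $0$, the leading term of every difference $U_i-U_j$ with $i\neq j$ has nonzero real part. Far out in a thin sector around such a ray, one summand dominates the sum of the others. So the zeros have only finitely many limit directions, a contradiction.
\end{proof}

For $k=2$, Chebikin \cite{Chebikin} also counted permutations with any given number of improper windows. Our results cover only the permutations with none, and we do not know how to remove this restriction.

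\begin{problem}
For $k\geq 3$, find the generating function for $\tilde\S_{n+1}$ according to the number of factors of length $k+1$ that are not rotations of increasing words.
\end{problem}

\end{document}
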